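\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}_{\infty}}

\begin{document}

\title[A short proof of the Weyl bound for triple products]
{A short proof of the Weyl bound for triple product $L$-functions}
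\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer, Jana and Nelson bounded $L(1/2,\pi_1\otimes\pi_2\otimes\pi_3)$ with
the Weyl exponent when the $\pi_j$ are cuspidal of level one and only $\pi_3$
varies. We give a short proof of their theorem, for all archimedean types, and
of its companion for $L(1/2+it,\pi_1\otimes\pi_2)$. The proof combines Bessel's
inequality and Ichino's formula with two elementary estimates for narrow bump
functions in the Kirillov model.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weyl-type subconvexity}
A bound for a central $L$-value is said to be of Weyl type if it replaces the
convexity exponent $1/4$ of the analytic conductor by $1/6$. Such bounds are
classical for the Riemann zeta function, and in degree two they are known in
the archimedean aspect \cite{Go,JM}. In higher degree they are scarce.

Consider the degree eight $L$-function $L(s,\pi_1\otimes\pi_2\otimes\pi_3)$,
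with $\pi_1,\pi_2$ fixed and $\pi_3$ of conductor $C(\pi_3)\asymp T^2$ (see
\S\ref{sec:kirillov} for the normalization). Convexity bounds the central value
by $T^{2+\eps}$. For Maa{\ss} forms, Bernstein and Reznikov \cite{BR2} lowered
the exponent to $5/3$. Suvitie \cite{Su} reached the Weyl exponent $4/3$ when
$\pi_1=\pi_2$ is holomorphic and $\pi_3$ is spherical. The general case is the
following theorem of Blomer, Jana and Nelson \cite[Theorem 1]{BJN}, in which
each of the three representations may come from a holomorphic form or from a
Maa{\ss} form.

\begin{theorem}\label{thm1}
Fix cuspidal automorphic representations $\pi_1,\pi_2$ for $\SL_2(\Z)$ and
$\eps>0$. For $T\geq 1$ we have
\[
\sum_{T\leq C(\pi_3)^{1/2}\leq T+T^{1/3}}
L(1/2,\pi_1\otimes\pi_2\otimes\pi_3)\ll_{\pi_1,\pi_2,\eps}T^{4/3+\eps},
\]
the sum being over cuspidal automorphic representations $\pi_3$ for
$\SL_2(\Z)$. Each such $\pi_3$ satisfies
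\[
L(1/2,\pi_1\otimes\pi_2\otimes\pi_3)\ll_{\pi_1,\pi_2,\eps}C(\pi_3)^{2/3+\eps}.
\]
\end{theorem}

The continuous spectrum gives a parallel statement \cite[Theorem 2]{BJN}.

\begin{theorem}\label{thm2}
With $\pi_1,\pi_2,\eps,T$ as above, we have
\[
\int_T^{T+T^{1/3}}|L(1/2+it,\pi_1\otimes\pi_2)|^2\,dt
\ll_{\pi_1,\pi_2,\eps}T^{4/3+\eps},
\]
and $L(1/2+it,\pi_1\otimes\pi_2)\ll_{\pi_1,\pi_2,\eps}(1+|t|)^{2/3+\eps}$ for
all real $t$.
\end{theorem}

The purpose of this paper is to give a short proof of both theorems. It involves
no trace formula, summation formula, circle method, large sieve, special function
or stationary phase. Once the $L$-values have been expressed as periods, the only
automorphic estimate that enters is the boundedness of cusp forms.

\subsection{Remarks} ${}$

1) With harmonic weights, the proof loses no $\eps$. Writing $t_{\pi_3}$ for the
spectral parameter, we show for $T\geq1$ that
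\begin{multline}\label{sharp}
\sum_{|t_{\pi_3}-T|\leq T^{1/3}}
\frac{L(1/2,\pi_1\otimes\pi_2\otimes\pi_3)}{L(1,\Ad^2\pi_3)}\\
+\int_{|t-T|\leq T^{1/3}}
\frac{|L(1/2+it,\pi_1\otimes\pi_2)|^2}{|\zeta(1+2it)|^2}\,dt
\ll_{\pi_1,\pi_2}T^{4/3}.
\end{multline}

2) Our computations see a representation only through its Casimir eigenvalue.
The types of $\pi_1$ and $\pi_2$ therefore play no role, and the type of $\pi_3$
merely determines a sign.
\medskip

3) Nothing in \S\ref{local} or \S\ref{fourth} is arithmetic. The former is
purely local, and the latter applies verbatim to the tempered constituents of
$L^2(\Gamma\backslash\PGL_2(\R))$ for any cocompact lattice $\Gamma$.
\medskip

4) The method gives upper bounds only. We do not obtain the asymptotic formula
indicated in \cite[\S1.2]{BJN}.

\subsection{Comparison with earlier work}
The outline of our proof is that of Bernstein and Reznikov \cite[\S2]{BR2}. Take
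unit vectors $v_1\in\pi_1$, $v_2\in\pi_2$, and a unit vector $v_3$ in each
$\pi_3$ of the family. The inequalities of Bessel and Cauchy--Schwarz give
\begin{equation}\label{outline}
\sum_{\pi_3}|\langle v_1v_2,v_3\rangle|^2\leq\|v_1v_2\|_{L^2}^2
\leq\|v_1\|_{L^4}^2\|v_2\|_{L^4}^2 .
\end{equation}
Each term on the left is essentially a central value times a local factor
$\Lc(v_1,v_2,v_3)$. One therefore wants vectors with bounded $L^4$-norms and a
large local factor. Bernstein and Reznikov take $v_1,v_2$ to be weight vectors,
of weight comparable to $T$. Their local factor has size $T^{-5/3}$, and they
bound the $L^4$-norms by a positivity argument and a spectral expansion.

The exponent $5/3$ has been regarded as the likely limit for a single product
$v_1v_2$ (see \cite[\S1.3]{BJN}), and the existing proofs of the Weyl bound
proceed differently. Blomer, Jana and Nelson convert each period into a shifted
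convolution sum by an asymptotic analysis of a triple Whittaker integral. They
average these sums using the Kuznetsov formula in both directions, repeated
Voronoi summation, Jutila's circle method and the spectral large sieve. More
recently, Adve, Bonifacio, Kravchuk, Maz\'a\v{c}, Pal, Radcliffe and Rogelberg
\cite{ABK} found a proof that works for arbitrary lattices, provided that
$\pi_1,\pi_2$ are holomorphic of equal weight and $\pi_3$ is spherical. They use
test vectors in $\pi_1\otimes\pi_2$ that are not pure tensors, an explicit
reciprocity formula, and uniform asymptotics for hypergeometric functions.

Our observation is that a single product does suffice. If weight vectors are
replaced by suitable bump functions in the Kirillov model, then the local factor
rises to $T^{-4/3}$ (Theorem \ref{thm:local}), while the $L^4$-norms remain
bounded and become easier to estimate (Theorem \ref{thm:L4}).

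\subsection{The test vectors}
Here is an informal explanation of the choice. Let $\se,\sh,\sff$ generate the
upper unipotent, diagonal and lower unipotent subgroups. In a representation
with Laplace eigenvalue $\lambda$, consider a Kirillov function that is a bump
on $y=T+O(H)$. The three generators act on it roughly as
\[
\se=iT+O(H),\qquad \sh=O(T/H),\qquad \sff=i\lambda/y+O(T/H^2).
\]
The last error is $O(H)$ as soon as $H\geq T^{1/3}$, and this is the origin of
the Weyl exponent. We use the same bump in all three representations, and in
$\pi_2$ we translate it by a Weyl element. The approximate eigenvalues of
$(\se,\sff)$ on $v_1,v_2,v_3$ are then
\[
(iT,0),\qquad(0,\pm iT),\qquad(iT,\pm iT),
\]
up to $O(H)$. As the third is the sum of the first two, the product of matrix
coefficients in $\Lc$ does not oscillate on a box with sides $1/H$, $H/T$, $1/H$
about the identity. It decays quickly away from this box, so $\Lc$ is comparable
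to the volume $1/(TH)$.

Bump functions in the Kirillov model serve as test vectors in the work of
Michel and Venkatesh \cite{MV}. The principle that matrix coefficient integrals
of approximate eigenvectors localize near the identity comes from Nelson and
Venkatesh \cite[\S19]{NV}. Our vectors may also be viewed as real counterparts
of the $p$-adic minimal vectors of Hu, Nelson and Saha \cite{HNS}. We prove
directly the few properties that we need.

\subsection{Plan for the paper}
Section \ref{prelim} lists the standard results that we quote. In \S\ref{local}
we evaluate the local factor, and in \S\ref{fourth} we bound the $L^4$-norms.
These two sections are independent of each other. They are combined in
\S\ref{final}.

\section{Preliminaries}\label{prelim}

\subsection{Basic notation}
Let $G=\PGL_2(\R)$ and $\Gamma=\PGL_2(\Z)$. For $\delta=\pm1$ put
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
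a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad
n'(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad
w_\delta=\begin{pmatrix}0&1\\\delta&0\end{pmatrix}.
\]
We note that
\begin{equation}\label{weyl}
w_\delta^{-1}\begin{pmatrix}a&b\\c&d\end{pmatrix}w_\delta
=\begin{pmatrix}d&\delta c\\\delta b&a\end{pmatrix}.
\end{equation}
The Haar measure is $dg=|y|^{-2}\,dx\,dy\,dz$ for $g=n(x)a(y)n'(z)$. The Lie
algebra of $G$ has the basis
\[
\se=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\sh=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\quad
\sff=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Vectors in unitary representations are understood to be smooth. The Sobolev norm
$\Sc_\ell(v)$ is the sum of the norms $\|X_1\cdots X_jv\|$ over
$0\leq j\leq\ell$ and $X_i\in\{\se,\sh,\sff\}$.

\subsection{The Kirillov model}\label{sec:kirillov}
A tempered irreducible unitary representation $\pi$ of $G$ is of one of two
kinds:
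\begin{itemize}
\item a principal series representation, induced from $|\cdot|^{it}$ or
$|\cdot|^{it}\sgn$ with $t\geq0$, for which we put $t_\pi=t$ and $\delta_\pi=1$;
\item a discrete series representation of lowest weight $k$, for which we put
$t_\pi=(k-1)/2$ and $\delta_\pi=-1$.
\end{itemize}
The Casimir element $\sh^2-\sh+\se\sff$ acts on $\pi$ by $-\lambda_\pi$, where
\[
\lambda_\pi=1/4+\delta_\pi t_\pi^2 .
\]
As in \cite{BJN}, the conductor is $C(\pi)=(\max(1,t_\pi)/2\pi)^2$.

The Kirillov model identifies $\pi$ unitarily with $L^2(\R^\times,dy/|y|)$ in
such a way that
\[
n(x)W(y)=e^{ixy}W(y),\qquad a(y')W(y)=W(y'y).
\]
Every $W\in C_c^\infty(\R^\times)$ is a smooth vector (see \cite[\S3]{JS} or
\cite[Proposition 5]{Ja}). On such functions we have
\begin{equation}\label{lie}
\se=iy,\qquad \sh=y\partial_y,\qquad \sff=i(y\partial_y^2+\lambda_\pi/y).
\end{equation}
The third formula follows from the first two, since
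$\se\sff=-\lambda_\pi-\sh^2+\sh$.

Fix once and for all an even function $\omega\in C_c^\infty(-1,1)$ with
$\omega\geq0$ and $\int\omega^2=1$. For $T>0$ and $R\geq1$ we define the unit
vector
\begin{equation}\label{bump}
W_{T,R}(y)=\begin{cases}R^{1/2}\,\omega\big(R\log(y/T)\big),&y>0,\\
0,&y<0.\end{cases}
\end{equation}

We will also use the bound
\begin{equation}\label{CHH}
\langle gv,v\rangle\ll\Sc_1(v)^2\,\Xi(g)\qquad(v\in\pi,\ g\in G),
\end{equation}
with an absolute implied constant. It follows from \cite{CHH} on expanding $v$
into weight vectors. Here $\Xi$ is the Harish-Chandra function, about which we
need only know that it lies in $L^p(G)$ for every $p>2$.

\subsection{Automorphic forms and periods}
We identify a cuspidal automorphic representation $\pi$ for $\SL_2(\Z)$ with the
irreducible subrepresentation of $L^2(\Gamma\backslash G)$ generated by the
corresponding Hecke eigenform. These subspaces are mutually orthogonal and
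stable under complex conjugation. They are tempered as representations of $G$,
because $\SL_2(\Z)$ has no exceptional eigenvalues \cite[Chapter 11]{Iw2}. We
use the boundedness of cusp forms in the following form (see \cite{BR1} or
\cite[\S2.4]{MV}): there is an absolute constant $\ell$ such that
\begin{equation}\label{sup}
\sup_{g\in G}|v(g)|\ll\Sc_\ell(v)\qquad(v\in\pi).
\end{equation}

For $t>0$, let $\Ic_t$ be the principal series representation on functions
satisfying $v(n(x)a(y)g)=|y|^{1/2+it}v(g)$, normed by integration over the
maximal compact subgroup. Let $\Eis(v)$ denote the Eisenstein series attached to
$v\in\Ic_t$. The spectral decomposition of $L^2(\Gamma\backslash G)$ (see
\cite{GJ}) shows that every smooth rapidly decaying function $\Psi$ on
$\Gamma\backslash G$ satisfies Bessel's inequality
\begin{equation}\label{bessel}
\sum_{\pi}\sup_{\substack{v\in\pi\\\|v\|=1}}|\langle\Psi,v\rangle|^2
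+c_0\int_0^\infty\sup_{\substack{v\in\Ic_t\\\|v\|=1}}
|\langle\Psi,\Eis(v)\rangle|^2\,dt\leq\|\Psi\|_{L^2}^2 .
\end{equation}
Here and below, $c_0,c_1,c_2$ are positive absolute constants.

For vectors $v_1,v_2,v_3$ in three tempered representations, put
\[
\Lc(v_1,v_2,v_3)=\int_G\langle gv_1,v_1\rangle\langle gv_2,v_2\rangle
\overline{\langle gv_3,v_3\rangle}\,dg .
\]
The integral converges absolutely by \eqref{CHH}, and the substitution
$g\mapsto g^{-1}$ shows that it is real. If the $\pi_j$ are cuspidal and
$v_j\in\pi_j$, then Ichino's formula \cite[Theorem 1.1]{Ic} reads
\begin{equation}\label{ichino}
|\langle v_1v_2,v_3\rangle|^2
=c_1\frac{L(1/2,\pi_1\otimes\pi_2\otimes\pi_3)}
{\prod_{j=1}^3L(1,\Ad^2\pi_j)}\,\Lc(v_1,v_2,v_3).
\end{equation}
All $L$-functions are taken without their archimedean factors. If instead
$v_3\in\Ic_t$, then
\begin{equation}\label{RS}
|\langle v_1v_2,\Eis(v_3)\rangle|^2
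=c_2\frac{|L(1/2+it,\pi_1\otimes\pi_2)|^2}
{|\zeta(1+2it)|^2\prod_{j=1}^2L(1,\Ad^2\pi_j)}\,\Lc(v_1,v_2,v_3).
\end{equation}
This is the Rankin--Selberg unfolding together with \cite[Lemma 3.4.2]{MV},
which identifies the absolute square of the local Rankin--Selberg integral of
tempered representations with a constant multiple of $\Lc$.

\section{The local triple product factor}\label{local}

\subsection{Setting and statement of the result}
Let $T\geq1$, and let $H$ and $R$ satisfy
\begin{equation}\label{HR}
T^{1/3}\leq H\leq T^{1/2},\qquad R=T/H,\qquad\text{so that}\quad H\leq R\leq H^2 .
\end{equation}
Let $\pi_1,\pi_2,\pi_3$ be tempered irreducible unitary representations of $G$
with
\begin{equation}\label{range}
|\lambda_{\pi_1}|,\,|\lambda_{\pi_2}|\leq T,\qquad|t_{\pi_3}-T|\leq T^{1/3},
\end{equation}
and write $\delta=\delta_{\pi_3}$. Let $u_j\in\pi_j$ be the vector with Kirillov
function $W_{T,R}$. We choose
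\begin{equation}\label{choice}
v_1=u_1,\qquad v_2=w_\delta u_2,\qquad v_3=u_3 .
\end{equation}
All estimates in this section are uniform subject to \eqref{HR} and
\eqref{range}. The notation $o(1)$ refers to the limit $H/T^{1/3}\to\infty$, in
which $T$, $H$ and $R$ necessarily tend to infinity as well.

\begin{theorem}\label{thm:local}
We have
\[
TH\cdot\Lc(v_1,v_2,v_3)=\Big(2\pi\int_\R\omega(\xi)^3\,d\xi\Big)^2+o(1).
\]
\end{theorem}

The proof is by dominated convergence, after rescaling both the group and the
Kirillov model. Put $\Phi_j(g)=\langle gv_j,v_j\rangle$ and
$\Phi=\Phi_1\Phi_2\overline{\Phi_3}$, and note that $|\Phi_j|\leq1$. On the group
we use the coordinates
\begin{equation}\label{coords}
g(x,\eta,z)=n(x/H)\,a(e^{\eta/R})\,n'(\delta z/H),\qquad
dg=\frac{e^{-\eta/R}}{TH}\,dx\,d\eta\,dz .
\end{equation}
In the Kirillov model we substitute $y=Te^{\xi/R}$. That is, we identify
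$\varphi\in L^2(\R,d\xi)$ isometrically with the function
$R^{1/2}\varphi(R\log(y/T))$ on $y>0$. Then each $u_j$ becomes $\omega$, the
element $a(e^{\eta/R})$ sends $\varphi(\xi)$ to $\varphi(\xi+\eta)$, and
\eqref{lie} becomes
\begin{equation}\label{lie2}
\se=iTe^{\xi/R},\qquad\sh=R\partial_\xi,\qquad
\sff=\frac{i}{T}e^{-\xi/R}\big(R^2\partial_\xi^2-R\partial_\xi+\lambda_{\pi_j}\big).
\end{equation}

\subsection{Matrix coefficients near the identity}
Define
\[
p_\eta(\xi)=\omega(\xi+\eta/2)\,\omega(\xi-\eta/2),\qquad
A(x,\eta)=\int_\R p_\eta(\xi)e^{ix\xi}\,d\xi .
\]

\begin{lemma}\label{lem:near}
For fixed $x,\eta,z\in\R$ we have
\[
\Phi(g(x,\eta,z))=A(x,\eta)A(z,\eta)\overline{A(x-z,\eta)}+o(1).
\]
\end{lemma}

\begin{proof}
The element $n(x/H)$ acts as multiplication by $\exp(ixRe^{\xi/R})$, which is
$e^{ix(R+\xi)}+o(1)$ for bounded $\xi$. To describe the action of $n'$, put
$m_1=m_2=0$ and $m_3(\xi)=R-\xi$. We claim that in $\pi_j$ we have
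\begin{equation}\label{nprime}
\|n'(\delta z/H)\omega-e^{izm_j}\omega\|=o(1).
\end{equation}
Indeed, \eqref{range} shows that $\delta\lambda_{\pi_j}/(TH)$ is $O(1/H)$ for
$j=1,2$ and is $R+O(T^{1/3}/H)$ for $j=3$. In all cases
\[
\frac{\delta\lambda_{\pi_j}}{TH}e^{-\xi/R}=m_j(\xi)+o(1)\qquad(|\xi|\leq1).
\]
For $|\tau|\leq|z|$, the functions $\varphi_\tau=e^{i\tau m_j}\omega$ have
bounded first and second derivatives in $\xi$. Since $R^2/(TH)=T/H^3=o(1)$, it
follows from \eqref{lie2} that
\[
\Big\|\frac{d}{d\tau}\big(n'(-\delta\tau/H)\varphi_\tau\big)\Big\|
=\big\|(im_j-\delta\sff/H)\varphi_\tau\big\|=o(1)
\]
uniformly in $\tau$. Integrating from $0$ to $z$ gives \eqref{nprime}.

Now let $g=g(x,\eta,z)$. Up to errors of norm $o(1)$, we have shown that
\[
gu_1=e^{ix(R+\xi)}\omega(\xi+\eta),\qquad
gu_3=e^{ix(R+\xi)+iz(R-\xi-\eta)}\omega(\xi+\eta).
\]
Moreover, by \eqref{weyl} and \eqref{nprime},
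\begin{align*}
\Phi_2(g)&=\big\langle n(z/H)u_2,\ a(e^{\eta/R})n'(-\delta x/H)u_2\big\rangle\\
&=\int_\R e^{iz(R+\xi)}\omega(\xi)\omega(\xi+\eta)\,d\xi+o(1).
\end{align*}
Replacing $\xi$ by $\xi-\eta/2$ in each of the three inner products, we obtain
\begin{align*}
\Phi_1(g)&=e^{ix(R-\eta/2)}A(x,\eta)+o(1),\\
\Phi_2(g)&=e^{iz(R-\eta/2)}A(z,\eta)+o(1),\\
\Phi_3(g)&=e^{i(x+z)(R-\eta/2)}A(x-z,\eta)+o(1).
\end{align*}
The exponential factors cancel in $\Phi$.
\end{proof}

\subsection{Matrix coefficients away from the identity}
Let $U(L)$ be the set of all $g(x,\eta,z)$ with $|x|,|\eta|,|z|\leq L$.

\begin{lemma}\label{lem:far}
If $1\leq L\leq H^{1/2}$ and $g\in G\setminus U(L)$, then $\Phi(g)\ll_NL^{-N}$
for every $N\geq0$.
\end{lemma}

\begin{proof}
We may assume that $L$, and hence $H$, exceeds a large absolute constant. For
$X=\alpha\se+\beta\sh+\gamma\sff$ with real coefficients, write
\[
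\alpha(X)=\alpha,\qquad|X|=\frac{|\alpha|}{R}+\frac{|\beta|}{H}+\frac{|\gamma|}{H^2}.
\]
Let $j\in\{1,2\}$, so that $|\lambda_{\pi_j}|\leq T\leq R^2$. By \eqref{lie2},
each of $R(\se/T-i)$, $H\sh/T$ and $H^2\sff/T$ is a differential operator in
$\xi$ whose coefficients, and their derivatives of any fixed order, are uniformly
bounded on $[-1,1]$. Therefore
\begin{equation}\label{approx}
\|(X/T-i\alpha(X))^ku_j\|\ll_k|X|^k\qquad(k\geq0).
\end{equation}

Given $g\in G$, put $X'=g^{-1}Xg$. The operators $P=X/T-i\alpha(X)$ and
$P'=X/T-i\alpha(X')$ are skew-symmetric and differ by a scalar. By
\eqref{approx} we have $\|P^ku_j\|\ll_k|X|^k$ and $\|(P')^kgu_j\|\ll_k|X'|^k$.
Expanding $\langle(P-P')^kgu_j,u_j\rangle$ by the binomial theorem, and moving
the powers of $P$ to the second argument, we find that
\[
|\alpha(X')-\alpha(X)|^k\,|\langle gu_j,u_j\rangle|\ll_k(|X|+|X'|)^k .
\]
Recall that $\Phi_1(g)=\langle gu_1,u_1\rangle$ and
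$\Phi_2(g)=\langle w_\delta^{-1}gw_\delta u_2,u_2\rangle$, and set $M=L^{1/3}$.
The bound $\Phi(g)\ll_NL^{-N}$ follows unless
\begin{equation}\label{close}
|\alpha(X')-\alpha(X)|\leq M(|X|+|X'|)
\end{equation}
holds for all $X$, both for $g$ and for $w_\delta^{-1}gw_\delta$. We show that
in this case $g\in U(L)$.

Represent $g$ by
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with determinant
$\Delta=\pm1$. Then
\[
g^{-1}\se g=\Delta(d^2\se+2cd\,\sh-c^2\sff),\qquad
g^{-1}\sff g=\Delta(-b^2\se-2ab\,\sh+a^2\sff),
\]
so \eqref{close} with $X=\se$ and $X=\sff$ says that
\begin{align}
|\Delta d^2-1|&\leq M\Big(\frac{1+d^2}{R}+\frac{2|cd|}{H}+\frac{c^2}{H^2}\Big),
\label{ineq1}\\
b^2&\leq M\Big(\frac{b^2}{R}+\frac{2|ab|}{H}+\frac{1+a^2}{H^2}\Big).
\label{ineq2}
\end{align}
By \eqref{weyl}, the same two inequalities hold with $(d,c,b,a)$ in place of
$(a,b,c,d)$. Adding all four, we see that $S=a^2+b^2+c^2+d^2$ satisfies
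$S\leq2+O(M(1+S)/H)$. Since $M\leq H^{1/6}$, this forces $S\ll1$. Now
\eqref{ineq2} gives $b^2\ll M|b|/H+M/H^2$, so $b\ll M/H$. By symmetry
$c\ll M/H$. Inserting this in \eqref{ineq1} and using $R\leq H^2$, we get
\[
\Delta d^2-1\ll M^2/R\leq H^{-2/3}.
\]
Hence $\Delta=1$, and $g=n(b/d)\,a(d^{-2})\,n'(c/d)$ equals $g(x,\eta,z)$ with
$x,z\ll M$ and $\eta\ll M^2$. As $L=M^3$ is large, $g\in U(L)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
By \eqref{lie2} and \eqref{weyl} we have $\Sc_1(v_j)\ll T$, so
$\Phi\ll T^6\,\Xi^3$ by \eqref{CHH}. Outside $U(H^{1/2})$ we also have
$\Phi\ll T^{-42}$ by Lemma \ref{lem:far}, and therefore
\[
|\Phi|=|\Phi|^{1/6}|\Phi|^{5/6}\ll T^{-2}\,\Xi^{5/2}.
\]
This region thus contributes $O(T^{-2})$ to $\Lc$, and $o(1)$ to $TH\cdot\Lc$.

On $U(H^{1/2})$ we use the coordinates \eqref{coords}. There
$e^{-\eta/R}=1+o(1)$ uniformly, and Lemma \ref{lem:far} supplies the integrable
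majorant $\Phi\ll(1+|x|+|\eta|+|z|)^{-4}$. By Lemma \ref{lem:near} and dominated
convergence (along any sequence of admissible data with $H/T^{1/3}\to\infty$),
\[
TH\cdot\Lc(v_1,v_2,v_3)
=\int_{\R^3}A(x,\eta)A(z,\eta)\overline{A(x-z,\eta)}\,dx\,dz\,d\eta+o(1).
\]
We insert the definition of the third factor and apply Fourier inversion in $x$
and $z$. Since $p_\eta$ is even, the integral equals
\[
(2\pi)^2\int_{\R^2}p_\eta(\xi)^3\,d\xi\,d\eta
=\Big(2\pi\int_\R\omega(\xi)^3\,d\xi\Big)^2,
\]
as required. \qed

\section{A fourth moment}\label{fourth}

\subsection{Setting and statement of the result}
Let $\pi\subset L^2(\Gamma\backslash G)$ be a cuspidal automorphic
representation. We write $v_W\in\pi$ for the automorphic form with Kirillov
function $W$.

\begin{theorem}\label{thm:L4}
For $W=W_{T,R}$ we have $\|v_W\|_{L^4(\Gamma\backslash G)}\ll_\pi1$, uniformly
in $T>0$ and $R\geq1$.
\end{theorem}

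Translation by $a(T)$ preserves the $L^4$-norm, so we may take $T=1$. We will
regard $\|v_W\|_{L^4}^4=\|v_W^2\|_{L^2}^2$ as the value at $W\otimes W$ of a
Hermitian form on functions of two variables $y_1,y_2>0$. It is convenient to
use also the coordinates
\[
s=y_1+y_2\in\R_{>0},\qquad r=\frac{y_1-y_2}{y_1+y_2}\in(-1,1).
\]
The function $W\otimes W$ has width $1/R$ in each of them. We treat the variable
$s$ using $\se$ and $\sh$, and the variable $r$ using $\sff$. In this section,
implied constants may depend on $\pi$ and on a compact set containing the
supports of the test functions.

\subsection{A Hermitian form}
For $g\in G$, let $\mu_g$ be the functional $W\mapsto v_W(g)$ on
$C_c^\infty(\R_{>0})$. By \eqref{sup} and \eqref{lie}, it is a distribution
satisfying $\mu_g(W)\ll\|W\|_{C^{2\ell}}$ uniformly in $g$. Applying this in one
variable at a time, we obtain
\begin{equation}\label{tensor}
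(\mu_{g_1}\otimes\mu_{g_2})(V)\ll\|V\|_{C^{4\ell}}
\qquad\big(V\in C_c^\infty(\R_{>0}^2)\big)
\end{equation}
uniformly in $g_1,g_2\in G$. Define
\[
\Theta V(g)=(\mu_g\otimes\mu_g)(V),\qquad
[V,V']=\int_{\Gamma\backslash G}\Theta V(g)\,\overline{\Theta V'(g)}\,dg .
\]
Thus $\Theta(W_1\otimes W_2)=v_{W_1}v_{W_2}$. The products $W_1\otimes W_2$ span
a dense subspace of $C_c^\infty(\R_{>0}^2)$. By \eqref{tensor}, each $\Theta V$
is therefore a bounded continuous function on $\Gamma\backslash G$, and
$[\cdot,\cdot]$ is a continuous Hermitian form. For $\beta\in\R$ put
\[
e_\beta=e^{i\beta(y_1-y_2)}=e^{i\beta rs},\qquad
\Dc=\sum_{j=1,2}\big(y_j\partial_{y_j}^2+\lambda_\pi/y_j\big).
\]

\begin{lemma}\label{lem:form}
Let $V,V'\in C_c^\infty(\R_{>0}^2)$.
\begin{enumerate}
\item[(i)] We have
$[e_\beta V,e_{\beta'}V']\ll\|V\|_{C^{4\ell}}\|V'\|_{C^{4\ell}}$ uniformly in
$\beta,\beta'\in\R$.
\item[(ii)] The value $[V,V']$ is unchanged if both functions are composed with
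the same dilation $(y_1,y_2)\mapsto(yy_1,yy_2)$, $y>0$.
\item[(iii)] We have $[\Dc V,V']=[V,\Dc V']$.
\item[(iv)] We have $[\phi V,V']=[V,\overline{\phi}V']$ for every smooth function
$\phi$ of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Theta(e_\beta V)(g)=(\mu_{gn(\beta)}\otimes\mu_{gn(-\beta)})(V)$, part
(i) follows from \eqref{tensor} and the finiteness of the volume. (This is the
usual proof of Wilton's bound for additive twists.)

By continuity, it suffices to prove the remaining parts when $V$ and $V'$ are of
the form $W_1\otimes W_2$. The map $\Theta$ turns dilation by $y$ into right
translation by $a(y)$, which is unitary. This gives (ii). By \eqref{lie} and the
Leibniz rule,
\[
\sff\,\Theta V=i\,\Theta(\Dc V),\qquad\se\,\Theta V=i\,\Theta(sV).
\]
The functions $\Theta V$ and $\Theta V'$ are bounded together with all their
derivatives, so they are smooth vectors in $L^2(\Gamma\backslash G)$, on which
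$\se$ and $\sff$ are skew-symmetric. This gives (iii), and also (iv) for
$\phi(s)=s$. Part (iv) follows for polynomials, and then in general by polynomial
approximation in $C^{4\ell}$ on compact intervals.
\end{proof}

\subsection{Orthogonality in $s$}
Fix $\phi_0\in C_c^\infty(1,2)$ with $\int|\phi_0(s)|^2\,ds/s=1$. For
$F,F'\in C_c^\infty(-1,1)$ define
\[
Q(F,F')=[\phi_0(s)F(r),\,\phi_0(s)F'(r)].
\]
We write $V_s\in C_c^\infty(-1,1)$ for the function of $r$ obtained from $V$ by
fixing $s$.

\begin{lemma}\label{lem:slice}
For $V,V'\in C_c^\infty(\R_{>0}^2)$ we have
\[
[V,V']=\int_0^\infty Q(V_s,V'_s)\,\frac{ds}{s}.
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $V$ and $V'$, so we may assume that
$V=\phi(s)F(r)$ and $V'=\phi'(s)F'(r)$. Fix $F$ and $F'$. For
$\psi\in C_c^\infty(\R_{>0})$ put $\Lambda(\psi)=[\psi F,\chi F']$, where
$\chi\in C_c^\infty(\R_{>0})$ equals $1$ on the support of $\psi$. By Lemma
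\ref{lem:form}(iv), this does not depend on $\chi$, and
$[\phi F,\phi'F']=\Lambda(\phi\overline{\phi'})$. By Lemma \ref{lem:form}(ii),
the distribution $\Lambda$ is invariant under dilation, so it is a constant
multiple of $ds/s$. Taking $\phi=\phi'=\phi_0$ shows that the constant is
$Q(F,F')$.
\end{proof}

\subsection{Almost orthogonality in $r$}

\begin{lemma}\label{lem:orth}
For $V,V'\in C_c^\infty(\R_{>0}^2)$ and $\beta,\beta'\in\R$ we have
\[
[e_\beta V,e_{\beta'}V']\ll
\frac{\|V\|_{C^{4\ell+4}}\|V'\|_{C^{4\ell+4}}}
{\big(1+\big||\beta|-|\beta'|\big|\big)^2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:form}(i) we may assume that
$\big||\beta|-|\beta'|\big|\geq1$. Differentiation gives
\[
\Dc(e_\beta V)=e_\beta\,(-\beta^2sV+\Dc_\beta V),\qquad
\Dc_\beta=\Dc+2i\beta(y_1\partial_{y_1}-y_2\partial_{y_2}).
\]
We apply Lemma \ref{lem:form}(iii) to the pair $e_\beta V/s$, $e_{\beta'}V'$, and
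use part (iv) to move the factor $s$ across. The result is
\[
(\beta^2-\beta'^2)\,[e_\beta V,e_{\beta'}V']
=[e_\beta\Dc_\beta(V/s),\,e_{\beta'}V']-[e_\beta V/s,\,e_{\beta'}\Dc_{\beta'}V'].
\]
Both terms on the right have the same shape as the original expression, and the
supports have not grown. The operator $\Dc_\beta$ has order two and coefficients
of size $O(1+|\beta|)$. So, at the cost of two derivatives, the identity gains a
factor
\[
\frac{1+|\beta|+|\beta'|}{|\beta^2-\beta'^2|}
\leq\frac{2}{\big||\beta|-|\beta'|\big|}.
\]
We use it twice and then apply Lemma \ref{lem:form}(i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:L4}}
Let $W=W_{1,R}$ and $V=W\otimes W$, so that $\|v_W\|_{L^4}^4=[V,V]$. On the
support of $V$ we have $|\log y_j|\leq1/R$, and hence
\[
|\log(s/2)|\leq1/R,\qquad|r|\leq\tanh(1/R).
\]
This range of $s$ has measure $2/R$ with respect to $ds/s$. By Lemma
\ref{lem:slice}, it suffices to prove that
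\begin{equation}\label{goal}
Q(F,F)\ll R
\end{equation}
for $F=V_{s_0}$, uniformly for $s_0$ in this range.

We have $F(r)=R\,q(Rr)$, where
\[
q(\rho)=\prod_\pm\omega\big(R\log(s_0/2)+R\log(1\pm\rho/R)\big)
\]
for $|\rho|<R$, and $q(\rho)=0$ otherwise. On the support of $q$ we have
$|\rho|\leq1$ and $|\rho|/R\leq\tanh1<1$, so each derivative of $q$ is bounded
uniformly in $R$ and $s_0$. Hence
$q(\rho)=\int\widehat q(\nu)e^{i\nu\rho}\,d\nu$ with $\widehat q$ in a fixed
bounded subset of the Schwartz space. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$
on $[-\tanh1,\tanh1]$. The substitution $\nu=\beta s/R$ gives
\[
\phi_0(s)F(r)=\int_\R e_\beta\,Y_\beta\,d\beta,\qquad
Y_\beta=s\,\phi_0(s)\,\chi(r)\,\widehat q(\beta s/R).
\]
The functions $Y_\beta$ are supported in a fixed compact subset of $\R_{>0}^2$
and satisfy $\|Y_\beta\|_{C^k}\ll_{k,N}(1+|\beta|/R)^{-N}$ for all $k$ and $N$.
In particular the integral converges in every $C^k$-norm. Lemma \ref{lem:orth}
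now yields
\[
Q(F,F)=\int_{\R^2}[e_\beta Y_\beta,e_{\beta'}Y_{\beta'}]\,d\beta'\,d\beta
\ll\int_{\R^2}\frac{(1+|\beta|/R)^{-2}}
{\big(1+\big||\beta|-|\beta'|\big|\big)^2}\,d\beta'\,d\beta\ll R,
\]
which is \eqref{goal}. \qed

\section{Proof of the main results}\label{final}

Implied constants may now depend on $\pi_1$, $\pi_2$ and $\eps$. Only finitely
many $\pi_3$ have conductor below a given bound, so we may assume throughout that
$T$ is large.

By Theorem \ref{thm:local} there is an absolute constant $B\geq1$ such that, for
$H=BT^{1/3}$ and all large $T$, the vectors \eqref{choice} satisfy
\begin{equation}\label{lower}
\Lc(v_1,v_2,v_3)\geq\frac{1}{2TH}\Big(2\pi\int_\R\omega(\xi)^3\,d\xi\Big)^2
\gg T^{-4/3}
\end{equation}
for every tempered $\pi_3$ with $|t_{\pi_3}-T|\leq T^{1/3}$. In particular,
\eqref{ichino} shows that the central values under consideration are
nonnegative.

The vectors $v_1$ and $v_2$ depend on $\pi_3$ only through the sign $\delta$. For
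either sign, Theorem \ref{thm:L4} and the $G$-invariance of the $L^4$-norm give
\[
\|v_1v_2\|_{L^2}\leq\|u_1\|_{L^4}\|u_2\|_{L^4}\ll1 .
\]
We apply \eqref{bessel} to $\Psi=v_1v_2$, keep only the representations $\pi_3$
(cuspidal, or equal to some $\Ic_t$) with $\delta_{\pi_3}=\delta$ and
$|t_{\pi_3}-T|\leq T^{1/3}$, and bound each supremum from below by its value at
$v_3$. Inserting \eqref{ichino}, \eqref{RS} and \eqref{lower}, and summing over
the two signs, we obtain \eqref{sharp}.

The weights in \eqref{sharp} are removed by the standard upper bounds
$L(1,\Ad^2\pi_3)\ll T^\eps$ (see \cite{Iw1,Li}) and $\zeta(1+2it)\ll\log T$. The
ranges in Theorems \ref{thm1} and \ref{thm2} are covered by $O(1)$ intervals
$|t-T'|\leq(T')^{1/3}$ with $T'\asymp T$. This proves the first assertion of each
theorem. The second assertion of Theorem \ref{thm1} follows by nonnegativity.

It remains to prove the pointwise bound in Theorem \ref{thm2}. By complex
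conjugation we may assume that $t=T$ is large and positive. Fix
$\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and put
\[
\varphi(\tau)=\chi(\tau)\,L\big(1/2+i(T+\tau),\pi_1\otimes\pi_2\big).
\]
We have just shown that $\|\varphi\|_{L^2}\ll T^{2/3+\eps}$. The convexity bound
in the strip $|\Re s-1/2|\leq1/4$ and Cauchy's formula give
$\|\varphi^{(k)}\|_{L^2}\ll_kT^2$ for every $k\geq1$. We split the Fourier
inversion integral for $\varphi(0)$ at frequency $T^\eps$ and apply
Cauchy--Schwarz to each part. This gives
\[
|\varphi(0)|\ll T^{\eps/2}\|\varphi\|_{L^2}
+T^{\eps(1/2-k)}\|\varphi^{(k)}\|_{L^2}\ll T^{2/3+2\eps}
\]
once $k$ is large in terms of $\eps$, and completes the proof. \qed

\end{document}
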